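# Null controllability and the Lebeau–Robbiano inequality in one dimension: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a semibounded Sturm–Liouville operator with measurable coefficients and separated boundary conditions. No assumption is made on its degeneracy or singularity at the endpoints. We compute the minimal time of null controllability of $\partial_t+P$ from an arbitrary relatively compact set of positive measure. It is infinite unless the resolvent is trace class, and then it is the time at which the semigroup becomes intrinsically ultracontractive. It can take every value in $[0,\infty]$, already for $y_t=(a(x)y_x)_x$ on $(0,1)$. We also characterize the operators that satisfy the Lebeau–Robbiano spectral inequality, and show that this inequality is equivalent to a control cost $e^{C/T}$. For $a=x^\alpha$ we find the sharp dependence on $\alpha$.

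## 1. Introduction

### 1.1 Setting

Let $I=(\ell_0,\ell_1)$ be any open interval. Let $a,\rho>0$ and $q$ be real measurable functions with $1/a,\rho,q\in L^1_{\rm loc}(I)$, and write $u^{[1]}=au'$. Let $P$ be a self-adjoint realization, bounded below, of
$$Pu=\rho^{-1}\big(-(au')'+qu\big)\qquad\text{in }H=L^2(I,\rho\,dx).$$
The boundary conditions are separated: for $u,v\in D(P)$, the Wronskian $uv^{[1]}-u^{[1]}v$ tends to $0$ at each endpoint. We work with real-valued data.

A *control set* is a measurable set $\omega$ of positive measure whose closure is a compact subset of $I$. Solutions of
$$y_t+Py=1_\omega f,\qquad y(0)=y_0,\qquad f\in L^2(0,T;H),$$
satisfy
$$\langle y(T),u\rangle=\langle y_0,e^{-TP}u\rangle+\int_0^T\langle 1_\omega f(T-t),e^{-tP}u\rangle\,dt\qquad(u\in H).\tag{1}$$
The datum $y_0$ is *null controllable in time $T$* if some $f$ gives $y(T)=0$. By the usual duality, this holds for all $y_0\in H$ if and only if the best constant in
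$$\|e^{-TP}u\|\le K(T,\omega)\Big(\int_0^T\|1_\omega e^{-tP}u\|^2dt\Big)^{1/2}\tag{2}$$
is finite. Put $T_{\min}(\omega)=\inf\{T:K(T,\omega)<\infty\}$.

Let $E_\Lambda$ be the spectral subspace of $P$ for $(-\infty,\Lambda]$, and let $N(\Lambda)=\dim E_\Lambda$. The Lebeau–Robbiano inequality is
$$\|u\|\le Ce^{C\sqrt\Lambda}\|1_\omega u\|\qquad(u\in E_\Lambda,\ \Lambda\ge1).\tag{LR}$$

### 1.2 Previous results

Null controllability in every time, by interior or boundary control, is known under a series of sufficient conditions.

* Fattorini and Russell [FR] treated regular coefficients. Alessandrini and Escauriaza [AlE] treated bounded measurable, uniformly elliptic coefficients. Apraiz and Escauriaza [ApE] extended this, together with (LR), to measurable $\omega$.
* For $-(x^\alpha u')'$ on $(0,1)$, Cannarsa, Martinez and Vancostenoble [CMV] found the threshold $\alpha<2$. Alabau-Boussouira, Cannarsa and Fragnelli [ACF] treated a class of coefficients with $xa'\le Ka$, $K<2$.
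* The weakest hypotheses we know for rough coefficients come from the flatness method. Martin, Rosier and Rouchon [MRR] assume $1/a,\rho,q\in L^1$, $q/\rho$ bounded below, and $a^{1-1/p}\rho\in L^p$ for some $p>1$. For strong degeneracy, Benoit, Loyer and Rosier [BLR] assume $x/a\in L^p$ for some $p>1$.

For $a=x^\alpha$, Buffe and Phung [BP] proved a spectral inequality with a larger power of $\Lambda$. Buffe, Phung and Slimani [BPS] then proved (LR) for open $\omega$, with constant $\exp\big(C(2-\alpha)^{-2}\sqrt\Lambda\big)$.

Observation from space–time measurable sets was developed in [AEWZ]. Recent work treats time-dependent potentials [Zh, WZ], an interior inverse-square singularity [LL], and separable degenerate models in higher dimension [YGGS]. These lie outside our setting. We know of no earlier necessary and sufficient condition on general coefficients, either for null controllability or for (LR).

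### 1.3 New results

If $P$ has compact resolvent, let $\lambda_0<\lambda_1<\cdots$ be its eigenvalues and $\phi_j$ its normalized eigenfunctions, with $\phi_0>0$. For $x\in I$ and $i=0,1$, let $I_i(x)$ be the interval between $\ell_i$ and $x$. Define
$$m_i(x)=\int_{I_i(x)}\phi_0^2\,\rho,\qquad \mu_i(x)=\text{lowest eigenvalue of $P$ on $I_i(x)$ with a Dirichlet condition at $x$}.$$
If the resolvent of $P$ is trace class, we shall see that $\mu_i(x)\to\infty$ as $x\to\ell_i$, and we set
$$T_*=\max_{i=0,1}\ \limsup_{x\to\ell_i}\frac{\log(1/m_i(x))}{2\mu_i(x)}.$$
In all other cases we set $T_*=\infty$.

**Theorem 1 (minimal time).** *For every control set, $T_{\min}(\omega)=T_*$. If the resolvent is trace class, then also $T_*=\inf\{t>0:e^{-tP}H\subset\phi_0L^\infty\}$.*

The last inclusion is the intrinsic ultracontractivity of Davies and Simon [DS], at time $t$.

**Theorem 2 (trace-class dichotomy).** *Let $P$ have compact resolvent.*

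*(i) Suppose the resolvent is trace class. For every $T>0$ and every measurable $D\subset I\times(0,T)$ of positive measure,*
$$\int_I|e^{-TP}u|\,\phi_0\rho\,dx\le C\iint_D|e^{-tP}u|\,\phi_0\rho\,dx\,dt\qquad(u\in H).\tag{3}$$
*If $T_*<\infty$, the left side may be replaced by $\|e^{-(T+T_*)P}u\|$. The minimal null control time of an individual datum $y_0$, from any control set, is $\inf\{t>0:e^{-tP}y_0\in\phi_0L^\infty\}$.*

*(ii) Otherwise $\phi_0$ is not null controllable in any time from any control set.*

**Theorem 3 (spectral inequality).** *The following are equivalent.*

*(a) (LR) holds for some control set.*

*(b) (LR) holds for every control set.*

*(c) $N(\Lambda)=O(\sqrt\Lambda)$, and $\limsup_{x\to\ell_i}\log^2(1/m_i(x))/\mu_i(x)<\infty$ for $i=0,1$.*

*(d) For some control set, $K(T,\omega)\le Ce^{C/T}$ for $0<T\le1$.*

For degenerate equations the conditions can be read directly from the coefficient.

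**Corollary 4.** *Let $Pu=-(au')'$ in $L^2(0,1)$, with $u^{[1]}(0+)=0$ and $u(1)=0$. Assume only that $1/a\in L^1(\varepsilon,1)$ for all $\varepsilon>0$. Put*
$$b_p=\limsup_{x\to0}\ x\log^p(1/x)\int_x^1\frac{dy}{a(y)}.$$

*(i) If $\int_0^1x/a=\infty$, then $T_{\min}=\infty$. Otherwise $b_1/2\le T_{\min}\le2b_1$. Hence null controllability holds in every time if and only if $\int_0^1x/a<\infty$ and $b_1=0$.*

*(ii) If $a$ is nondecreasing, then (LR) holds if and only if $\int_0^1a^{-1/2}<\infty$ and $\liminf_{x\to0}a(x)/(x\log x)^2>0$.*

*(iii) Every value in $[0,\infty]$ equals $T_{\min}$ for some $a\in C[0,1]\cap C^\infty(0,1]$ that vanishes only at $0$.*

For example, let $a=x^2(\beta+\log(1/x))^\beta$ with $\beta>0$. Null controllability holds exactly when $\beta>1$, and (LR) holds exactly when $\beta>2$.

Positive minimal times are known for pointwise controls [Do] and for Grushin operators [BCG]. Part (iii) shows that they occur for a scalar one-dimensional equation controlled on an interval. At the other extreme, (LR) holds whenever $1/a,\rho,q\in L^1(I)$, with no further hypothesis (§7.1).

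Finally, let $P_\alpha=-(x^\alpha u')'$ on $(0,1)$, $0\le\alpha<2$, as in [BPS]. Its boundary conditions are $u(1)=0$, together with $u(0)=0$ if $\alpha<1$ and $u^{[1]}(0+)=0$ if $\alpha\ge1$.

**Theorem 5.** *Fix a control set $\omega$ and put $\kappa=2-\alpha$. Let $S_\alpha(\Lambda)$ be the best constant in $\|u\|\le S\|1_\omega u\|$ on $E_\Lambda$. There is $C=C(\omega)$ such that*
$$\log S_\alpha(\Lambda)\le C\,\frac{\log(4/\kappa)}{\kappa}\sqrt\Lambda\quad(\Lambda\ge1),\qquad
\liminf_{\Lambda\to\infty}\frac{\log S_\alpha(\Lambda)}{\sqrt\Lambda}\ge\frac{\log(1/\kappa)}{\pi\kappa}-\frac C{\sqrt\kappa}\quad(\kappa\le1).$$

### 1.4 Method

We solve the equation sideways from an interior point up to the endpoints. The main observation is that, after the ground-state transform, the resulting series converges in $L^1$ under the trace-class condition alone. The minimal time is then the time needed to pass from $L^1$ to $L^2$.

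The series belongs to Krein's theory of strings [KK] and also underlies the flatness method [MRR]. Control of time derivatives comes from the Remez inequality of Borwein and Erdélyi [BE]. For (LR) we use the stream function, as in [AlE], and a log-log energy estimate of the kind used for mappings of finite distortion [OZ].

## 2. Preliminaries

We use the following standard facts [We]. For each compact interval $J\subset I$,
$$\sup_J\,(|u|+|u^{[1]}|)\le C_J(\|u\|+\|Pu\|)\qquad(u\in D(P)).\tag{4}$$
If the resolvent is compact, the eigenvalues are simple and $\phi_0$ has no zero in $I$.

**Lemma 6.** *If $K(T,\omega)<\infty$ for some $T$ and some control set, then the resolvent is compact.*

*Proof.* Otherwise some $E_\Lambda$ contains an infinite orthonormal sequence $u_n$. By (4), the functionals $u\mapsto(e^{-tP}u)(x)$ are uniformly bounded on $E_\Lambda$ for $(x,t)\in\omega\times[0,T]$. By weak convergence and dominated convergence, the right side of (2) tends to $0$ along $u_n$. The left side is at least $e^{-T\Lambda}$. ∎

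We may therefore assume from now on that the resolvent is compact.

### 2.1 Normal form

Put $\xi=m_0(x)\in(0,1)$ and $w=u/\phi_0$. The change of variable and its inverse are locally absolutely continuous, since $m_0'>0$ a.e. The map $u\mapsto w$ is unitary from $H$ onto $L^2(0,1)$. It turns $P-\lambda_0$ into $-(Aw_\xi)_\xi$, where $A=a\rho\phi_0^4$ and $1/A\in L^1_{\rm loc}(d\xi)$. Moreover $Aw_\xi=u^{[1]}\phi_0-u\phi_0^{[1]}$ tends to $0$ at both ends.

Theorems 1–3 are invariant under this transformation. The shift by $\lambda_0$ is harmless because $\mu_i\to\infty$ in the trace-class case (§3). **So in proving them we assume**
$$I=(0,1),\quad \rho=1,\quad q=0,\quad \lambda_0=0,\quad\phi_0=1,\quad m_0(x)=x.$$
We write $\|\cdot\|_p$ for the norm of $L^p(0,1)$.

Let $\mathcal Lu=-(au')'$ be defined on all $u\in L^2$ with $(au')'\in L^2$ and $u^{[1]}(0+)=u^{[1]}(1-)=0$. Then $P\subset\mathcal L$. Let $P_Q$ be the operator of the Dirichlet form $Q(u)=\int a|u'|^2$ on $\{u\in L^2\cap AC_{\rm loc}:Q(u)<\infty\}$. Testing against $1$, and against $\int_x^1\chi/a$ for bounded compactly supported $\chi$, shows that $P_Q\subset\mathcal L$.

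The operator $\mathcal L+1$ is injective. Indeed, if $\mathcal Lu=-u$, then $z=u^{[1]}$ vanishes at both ends and satisfies $z''=z/a$. It is convex where positive and concave where negative, so $z=0$ and $u=z'=0$. Since $P+1$ and $P_Q+1$ are onto, we get $P=\mathcal L=P_Q$. In particular, $e^{-tP}$ preserves positivity and integrals, and contracts the $L^1$ norm.

For $j\ge1$ we have $\phi_j^{[1]}(x)=-\lambda_j\langle\phi_j,1_{(0,x)}\rangle$ and $Q(\phi_j)=\lambda_j$. Hence $1/\lambda_j=\int\langle\phi_j,1_{(0,x)}\rangle^2\,dx/a(x)$, and Parseval's identity gives $\sum_{j\ge1}1/\lambda_j=\int x(1-x)/a$. So the resolvent is trace class if and only if
$$\int_0^1\frac{x(1-x)}{a(x)}\,dx<\infty.\tag{F}$$
In Feller's terminology, (F) says that neither endpoint is natural.

### 2.2 Taylor expansion

This subsection applies to any nonnegative realization of $-(au')'$ in $L^2(0,1)$. Fix a compact interval $J\subset(0,1)$ and $x_0\in J$. For $u\in E_\Lambda$, $\Lambda\ge1$, put
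$$s(x)=\int_{x_0}^x\frac{dy}{a(y)},\qquad Vh(x)=\int_{x_0}^x\frac{dy}{a(y)}\int_{x_0}^yh,$$
$$h_k=P^ku(x_0)+(P^ku)^{[1]}(x_0)\,s,\qquad d_k=d_k(u)=|P^ku(x_0)|+|(P^ku)^{[1]}(x_0)|.$$
By (4),
$$d_k\le C_J\Lambda^{k+1}\|u\|_2.\tag{5}$$

In the iterated integral $V^kh$, keep the ordering within each of the two families of $k$ variables and drop their interlacing. This gives
$$|V^kh(x)|\le\frac{(|x-x_0||s(x)|)^k}{(k!)^2}\sup_{[x_0,x]}|h|.$$
Now iterate the identity $u=h_0-VPu$. By (4) the remainder tends to $0$ locally uniformly. Thus, on $(0,1)$,
$$u=\sum_{k\ge0}(-V)^kh_k,\qquad |V^kh_k(x)|\le\frac{(|x-x_0||s(x)|)^k}{(k!)^2}\max(1,|s(x)|)\,d_k.\tag{6}$$
Replacing $u$ by $P^lu$ replaces $h_k,d_k$ by $h_{k+l},d_{k+l}$.

## 3. Analysis at the endpoints

Assume (F) throughout this section. We work at the endpoint $0$; the other is symmetric. Write $\mu=\mu_0$ and $\tau(x)=\int_0^xy\,dy/a(y)$.

Let $B_x$ be the integral operator with kernel $a(y)^{-1/2}1_{\{0<z<y<x\}}$. Its squared Hilbert–Schmidt norm is $\tau(x)$. On $L^2(0,x)$, the operator $B_x^*B_x$ inverts $-(av')'$ with the conditions $v^{[1]}(0+)=0$, $v(x)=0$. The eigenvalues $\mu(x)=\nu_0(x)<\nu_1(x)<\cdots$ of that problem therefore satisfy
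$$\sum_k\frac1{\nu_k(x)}=\tau(x),\qquad\nu_k(x)\ge\lambda_k.\tag{7}$$
The inequality is the min–max principle, after extension by zero. Since $1/\mu(x)=\|B_x\|^2\le\tau(x)$, the function $\mu$ is continuous and nonincreasing, and it tends to $\infty$ at $0$.

Define
$$e_0=1,\qquad e_{k+1}(x)=\int_0^x\frac{dy}{a(y)}\int_0^ye_k,\qquad\psi(x,\lambda)=\sum_{k\ge0}(-\lambda)^ke_k(x).$$
Each $e_k$ is nondecreasing, so $e_k\le\tau^k/k!$ by induction. The function $\psi$ solves $-(a\psi')'=\lambda\psi$, with $\psi(0+)=1$ and $\psi^{[1]}=O(x)$.

Any solution $v$ that is square integrable near $0$ and has $v^{[1]}(0+)=0$ is a multiple of $\psi$. Indeed, the Wronskian is constant, and it tends to $0$ along a sequence $x\to0$ on which $xv(x)\to0$.

It follows that the zeros of $\psi(x,\cdot)$ are the $\nu_k(x)$. They are simple because $\psi^{[1]}\partial_\lambda\psi-\psi\,\partial_\lambda\psi^{[1]}=\int_0^x\psi^2$. Hadamard's theorem gives the classical formula
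$$\psi(x,\lambda)=\prod_k\Big(1-\frac\lambda{\nu_k(x)}\Big).\tag{8}$$
There is no exponential factor, by (7) and $\partial_\lambda\psi(x,0)=-\tau(x)$. For fixed $x$, (7) and (8) show that as $r\to\infty$,
$$\log\psi(x,-r)=o(r),\qquad\text{and}\quad\log\psi(x,-r)=O(\sqrt r)\ \text{ if }N(\Lambda)=O(\sqrt\Lambda).\tag{9}$$

**Lemma 7 (sideways estimate).** *For each compact interval $J\subset(0,1)$ there are numbers $\gamma_k$ such that*
$$\|u\|_1\le\sum_k\gamma_kd_k(u)\qquad\text{for all }x_0\in J,\ u\in\textstyle\bigcup_\Lambda E_\Lambda.$$
*They satisfy $\gamma_k\le C_\delta\,\delta^k/k!$ for every $\delta>0$. If $N(\Lambda)=O(\sqrt\Lambda)$, then $\gamma_k\le C_0^{k+1}/(2k)!$ for some $C_0\ge1$.*

*Proof.* By Fubini, $\int_0^{x_0}|Vh|\,e_k\le\int_0^{x_0}|h|\,e_{k+1}$. Also $\int_0^{x_0}|s|=\tau(x_0)$. With $b=\max J$ we get
$$\int_0^{x_0}|V^kh_k|\le\int_0^{x_0}|h_k|\,e_k\le(1+\tau(b))\,e_k(b)\,d_k.$$
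Add the symmetric estimate on $(x_0,1)$ and use (6).

It remains to bound $e_k(b)\le r^{-k}\psi(b,-r)$ for $k\ge1$. By (9), $\psi(b,-r)\le C_\delta e^{\delta r/e}$, and the choice $r=ek/\delta$ gives the first bound. For the second, use the second part of (9) with $r=4k^2$. ∎

Put
$$\mathcal U(t)=\sup\{\|e^{-tP}u\|_2:u\in L^2,\ \|u\|_1\le1\}.$$
By duality and the closed graph theorem, $\mathcal U(t)<\infty$ if and only if $e^{-tP}L^2\subset L^\infty$.

**Lemma 8 (ultracontractivity time).** *We have*
$$e^{-t\mu(x)}\le\mathcal U(t)\sqrt x,\tag{10}$$
*and $\inf\{t:\mathcal U(t)<\infty\}=T_*$. Under condition (c) of Theorem 3, $\|\phi_j\|_\infty\le Ce^{C\sqrt{\lambda_j}}$.*

*Proof.* Let $v$ be the normalized eigenfunction for $\mu(x)$, extended by zero. Then $Q(v)=\mu(x)$ and $\|v\|_1\le\sqrt x$. Jensen's inequality gives $\|e^{-tP}v\|_2\ge\langle e^{-tP}v,v\rangle\ge e^{-t\mu(x)}$, which proves (10). Applying (10) at both ends shows that $\mathcal U(t)<\infty$ implies $t\ge T_*$.

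For the converse, fix $\theta\in(0,1)$. For large $j$ choose $x_j\le1/2$ with $\theta\mu(x_j)=\lambda_j$; then $x_j\to0$. For $0\le z\le\theta$ we have $1-z\ge e^{-z/(1-\theta)}$. So (7) and (8) give
$$\psi(y,\lambda_j)\ge\exp\Big(-\frac{\lambda_j\tau(x_j)}{1-\theta}\Big)\qquad(0<y\le x_j).$$
Since $\phi_j=\phi_j(0+)\psi(\cdot,\lambda_j)$ and $\int_0^{x_j}\phi_j^2\le1$, this bounds $|\phi_j(0+)|$. Also $|\psi(y,\lambda_j)|\le\psi(\frac12,-\lambda_j)$ for $y\le\frac12$. Therefore
$$\log\sup_{(0,1/2]}|\phi_j|\le\frac12\log\frac1{x_j}+\frac{\lambda_j\tau(x_j)}{1-\theta}+\log\psi(\tfrac12,-\lambda_j).\tag{11}$$

The first term on the right is at most $(T_*+o(1))\lambda_j/\theta$, and the other two are $o(\lambda_j)$. Treating both ends and letting $\theta\to1$ gives $\limsup_j\lambda_j^{-1}\log\|\phi_j\|_\infty\le T_*$. Since $\sum_{j\ge1}1/\lambda_j<\infty$, it follows that for $t>T_*$,
$$\mathcal U(t)^2\le\sum_je^{-2t\lambda_j}\|\phi_j\|_\infty^2<\infty.$$

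Under (c), take $\theta=1/2$. Then $\log(1/x_j)=O(\sqrt{\lambda_j})$. Also $\lambda_k\ge ck^2$, so by (7),
$$\tau(x_j)\le\sum_{k\ge0}\frac1{\max(2\lambda_j,ck^2)}=O(\lambda_j^{-1/2}).$$
With (9), all three terms in (11) are $O(\sqrt{\lambda_j})$. ∎

## 4. Observability in $L^1$

We continue to assume (F).

**Lemma 9.** *For every $\omega\subset(0,1)$ of positive measure and every $\delta>0$, there is $C$ such that*
$$\|u\|_1\le C\sup_{k\ge0}\frac{\delta^k}{k!}\|P^ku\|_{L^1(\omega)}\qquad\Big(u\in\bigcup_\Lambda E_\Lambda\Big).$$

*Proof.* Let $x_0$ be a density point of $\omega$ that is also a Lebesgue point of $1/a$, with $0<a(x_0)<\infty$. Put $J_r=[x_0-r,x_0+r]$. There are $r_0\le1$ and $c_0\ge1$ such that, for $r\le r_0$, we have $J_r\subset(0,1)$ and
$$|J_r\setminus\omega|\le r/4,\qquad|x-x_0|/c_0\le|s(x)|\le c_0|x-x_0|\quad\text{on }J_r.$$

On one side of $x_0$ the two terms of $h_k$ have the same sign. The outer half of that side of $J_r$ meets $\omega$ in measure at least $r/4$. Hence
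$$\int_{\omega\cap J_r}|h_k|\ge\frac{r^2}{8c_0}\,d_k.$$
By (6), applied to $P^ku$,
$$|P^ku-h_k|\le c_0\sum_{l\ge1}\frac{(c_0r^2)^l}{l!}\,d_{k+l}\qquad\text{on }J_r.$$
Combine these and use $r^{2l-1}\le r^l$. With $C_1=16c_0^3$ we obtain
$$d_k\le C_1r^{-2}\|P^ku\|_{L^1(\omega)}+\sum_{l\ge1}\frac{(C_1r)^l}{l!}\,d_{k+l}.\tag{12}$$

Let $M=\sup_k\delta^kd_k/k!$, which is finite by (5). In (12) take $r=\min(r_0,\delta/(3C_1))/(k+1)$, and multiply by $\delta^k/k!$. Since $\binom{k+l}l\le(k+1)^l$, the sum contributes at most
$$M\sum_{l\ge1}\binom{k+l}l\Big(\frac{C_1r}\delta\Big)^l\le M\sum_{l\ge1}3^{-l}=\frac M2.$$
As $(k+1)^2\le4^k$, we get $M\le C\sup_k(4\delta)^k\|P^ku\|_{L^1(\omega)}/k!$. Lemma 7, with $\delta/2$, gives $\|u\|_1\le CM$. Since $\delta$ was arbitrary, the lemma follows. ∎

We use the following theorem of Borwein and Erdélyi [BE].

> Let $0=\lambda_0<\lambda_1<\cdots$ with $\sum_{j\ge1}1/\lambda_j<\infty$, and let $\sigma>0$. There is $c$, depending only on $(\lambda_j)$ and $\sigma$, such that $\sup_{[0,\varrho]}|g|\le c\sup_A|g|$ for every finite sum $g(z)=\sum c_jz^{\lambda_j}$ and every $A\subset[\varrho,1]$ of measure at least $\sigma$.

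**Lemma 10.** *Let $0<T_1<T$ and $\sigma>0$. There are $C,\delta>0$ such that*
$$\frac{\delta^k}{k!}|p^{(k)}(T)|\le C\int_A|p(t)|\,dt\qquad(k\ge0)$$
*for every finite sum $p(t)=\sum_{j\le n}c_je^{-\lambda_jt}$ and every measurable $A\subset(0,T_1)$ with $|A|\ge\sigma$.*

*Proof.* We have $|p|\le(2/\sigma)\int_A|p|$ on a subset of $A$ of measure at least $\sigma/2$. The theorem above, in the variable $z=e^{-t}$, gives
$$M:=\sup_{t\ge T_1}|p(t)|\le C\int_A|p|.$$

The rest is a classical argument (compare [Sc]). Put $\beta_j=\lambda_j+1$ and $G(z)=\int_0^\infty e^{-(z+1)t}p(T_1+t)\,dt$. This is a rational function that vanishes at infinity and has at most simple poles at the points $-\beta_j$. It satisfies $|G|\le M$ on $i\mathbb R$. By the maximum principle,
$$\Big|G(z)\prod_{j\le n}\frac{\beta_j+z}{\beta_j-z}\Big|\le M\qquad(\operatorname{Re}z\le0).$$

Let $\Gamma$ be the union of the rays $z=re^{\pm3\pi i/4}$, oriented upward. On $\Gamma$ we have $|\beta-z|^2/|\beta+z|^2\le1+10\beta r/(\beta^2+r^2)$ for $\beta>0$. Hence
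$$|G(z)|\le M\exp\Big(5r\sum_{j\ge0}\frac{\beta_j}{\beta_j^2+r^2}\Big)=Me^{o(r)}.$$
The last step is dominated convergence, and the bound does not depend on $n$. With $t=T-T_1$, the residue theorem gives
$$|p^{(k)}(T)|=\Big|\frac1{2\pi i}\int_\Gamma(z+1)^ke^{t(z+1)}G(z)\,dz\Big|\le CM\int_0^\infty(1+r)^ke^{-tr/2}dr\le C'Mk!\,(2/t)^k.\qquad∎$$

**Proof of (3).** Write $D_x=\{t:(x,t)\in D\}$. By Fubini there are $T_1<T$ and $\sigma>0$ such that $\omega=\{x:|D_x\cap(0,T_1)|\ge\sigma\}$ has positive measure. Let $u\in E_\Lambda$ and $x\in\omega$. Lemma 10, applied to $p(t)=(e^{-tP}u)(x)$, gives
$$\frac{\delta^k}{k!}|P^ke^{-TP}u(x)|\le C\int_{D_x}|e^{-tP}u(x)|\,dt.$$
Integrate over $\omega$ and apply Lemma 9 to $e^{-TP}u$. The constant does not depend on $\Lambda$, so (3) extends to $L^2$ by density. ∎

## 5. Proofs of Theorems 1 and 2

The necessity statements rest on the following estimate, which does not use (F).

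**Lemma 11.** *Let $\omega$ be a control set, and let $J\subset(0,1)$ be a compact interval containing $\overline\omega$ in its interior. For $u\in L^2$ put $v=e^{-tP}u$ and $w(x,t)=\int_x^1v(y,t)\,dy$. Then*
$$\int_0^T\!\!\int_\omega v^2\le C(1+T)\sup_{J\times[0,T]}w^2\le C(1+T)\|u\|_1^2,$$
*with $C$ independent of $T$ and $u$.*

*Proof.* By density we may take $u\in D(P)$. Then $w_x=-v$ and $w_t/a=w_{xx}$. Let $\eta$ be smooth, supported in $J$, and equal to $1$ on $\omega$. We have
$$\frac d{dt}\int\frac{\eta^2w^2}a=-2\int\eta^2v^2+4\int\eta\eta'wv\le-\int\eta^2v^2+4\int\eta'^2w^2.$$
Integrating in time and using $1/a\in L^1(J)$ gives the first inequality. The second follows from $|w|\le\|v\|_1\le\|u\|_1$. ∎

**Proof of Theorem 2(ii).** Suppose (F) fails, say at $0$. Take $J$ as in Lemma 11, and let $0<\varepsilon<b=\min J$. Put
$$u=\varepsilon^{-1}1_{(0,\varepsilon)},\qquad\Theta(x)=\int_0^{\min(x,b)}\frac{(y-\varepsilon)_+}{a(y)}\,dy.$$
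Then $v\ge0$, $\int v=1$ and $\langle u,\Theta\rangle=0$. The function $\Theta$ is in the form domain, so for $t>0$,
$$\frac d{dt}\langle v,\Theta\rangle=-\int_\varepsilon^b(y-\varepsilon)\,v_y\,dy=\int_\varepsilon^bv\,dy-(b-\varepsilon)v(b,t)\le1.$$
Hence $0\le w\le T/\Theta(b)$ on $J\times[0,T]$.

As $\varepsilon\to0$, monotone convergence gives $\Theta(b)\to\infty$. By Lemma 11, $\int_0^T\int_\omega v^2\to0$. If some $f$ steered $y_0=1$ to zero, then (1) would give
$$1=\langle1,e^{-TP}u\rangle\le\|f\|\Big(\int_0^T\!\!\int_\omega v^2\Big)^{1/2}\to0,$$
a contradiction. ∎

**Proof of Theorem 1.** Suppose $K(T,\omega)<\infty$. Lemma 6 and Theorem 2(ii) give (F). Lemma 11 gives
$$\mathcal U(T)\le C\sqrt{1+T}\,K(T,\omega).\tag{13}$$
So $T\ge T_*$ by Lemma 8.

Conversely, let $T_*<t_0<T$. Then (F) holds. Lemma 8 and (3) give
$$\|e^{-TP}u\|_2\le\mathcal U(t_0)\,\|e^{-(T-t_0)P}u\|_1\le C\int_0^{T-t_0}\!\!\int_\omega|e^{-tP}u|.$$
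So $K(T,\omega)<\infty$. The last assertion of the theorem is part of Lemma 8. ∎

**End of the proof of Theorem 2(i).** For small $\varepsilon>0$ the set $D\cap\{t<T-\varepsilon\}$ has positive measure. Apply (3) at time $T-\varepsilon$, and then use $\mathcal U(T_*+\varepsilon)<\infty$. This gives the bound for $\|e^{-(T+T_*)P}u\|_2$.

Let $y_0\in L^\infty$ and $T>0$, and take $D=\omega\times(0,T)$. By (3) and Hahn–Banach, there is $g\in L^\infty(D)$ such that $\langle y_0,e^{-TP}u\rangle=-\iint_Dg\,e^{-tP}u$ for all $u$. By (1), the control $f(t)=g(T-t)$ steers $y_0$ to zero. Hence any datum with $e^{-tP}y_0\in L^\infty$ is null controllable in every time greater than $t$.

Conversely, suppose $y_0$ is null controllable in time $T$. Then (1) and Lemma 11 give $|\langle e^{-TP}y_0,u\rangle|\le C\|u\|_1$, so $e^{-TP}y_0\in L^\infty$. ∎

## 6. The spectral inequality

Lemmas 12 and 13 are local. They hold for every nonnegative realization of $-(au')'$ in $L^2(0,1)$ with compact resolvent. Their constants are uniform over families in which $a$ and $1/a$ are uniformly bounded on compact sets. Fix $\omega$ and $J$ as in Lemma 11.

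**Lemma 12 (propagation of smallness).** *Let $R\ge1$. There are $C>0$ and $\theta\in(0,1)$ with the following property. For each $\Lambda\ge1$ and $u\in E_\Lambda$, there is a point $x_0\in\omega$ at which*
$$d_k(u)\le\frac{(2k+1)!}{R^{2k}}\,\mathcal M\quad(k\ge0),\qquad\text{where }\ \mathcal M=Ce^{C\sqrt\Lambda}\|u\|_2^{1-\theta}\|u\|_{L^1(\omega)}^\theta.$$

*Proof.* If $u=0$ a.e. on $\omega$, repeated differentiation shows that all $d_k$ vanish at almost every point of $\omega$. So assume otherwise.

*Step 1: normalization.* Define
$$U(x,y)=\sum_k\frac{y^{2k}}{(2k)!}P^ku(x),\qquad W(x,y)=\sum_k\frac{y^{2k+1}}{(2k+1)!}(P^ku)^{[1]}(x).$$
Each is a finite sum of products of a locally absolutely continuous function of $x$ and an entire function of $y$. They satisfy $W_y=aU_x$ and $W_x=-U_y$.

By (5) and homogeneity, we may normalize $\|u\|_2=C^{-1}e^{-C\sqrt\Lambda}$ so that $|U|+|W|\le1/4$ for $x\in J$ and complex $|y|\le2R$. Put
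$$\varepsilon=\min\big(1/4,\ 2\|u\|_{L^1(\omega)}/|\omega|\big).$$
Fix $a_0$ with $|\omega\cap\{a>a_0\}|\le|\omega|/4$. Then the set $\omega'=\{x\in\omega:|u(x)|\le\varepsilon,\ a(x)\le a_0\}$ has measure at least $|\omega|/4$.

*Step 2: an energy bound independent of $u$.* On $J\times[-2,2]$ put
$$F=(U,W),\qquad Z=U^2+W^2+\varepsilon^2\le\tfrac18,\qquad L=\log(1/Z)>1.$$
The Jacobian of $F$ is $\mathcal J=U_xW_y-U_yW_x=W_y^2/a+U_y^2$. Hence
$$|F_y|^2\le(1+a)\,\mathcal J,\qquad|F_x|^2\le(1+1/a)\,\mathcal J.\tag{14}$$
For any smooth function $g$,
$$\partial_x\big[g(Z)(UW_y-WU_y)\big]-\partial_y\big[g(Z)(UW_x-WU_x)\big]=2\big(g(Z)+(Z-\varepsilon^2)g'(Z)\big)\mathcal J.$$
Take $g=1/(ZL)$. The right side becomes
$$2\,\frac{Z+\varepsilon^2(L-1)}{Z^2L^2}\,\mathcal J\ \ge\ \frac{2\mathcal J}{ZL^2}.$$

Choose a cutoff $\eta=\eta_1(x)\eta_2(y)\ge0$ that equals $1$ on $\omega\times[-1,1]$ and vanishes on the boundary of the rectangle. Take $\eta_2$ smooth. Take $\eta_1$ to be a Lipschitz function of $\int^xdz/(1+a(z))$, so that $|\eta_1'|\le C/(1+a)$.

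The quantity $X=\iint\eta^2\mathcal J/(ZL^2)$ is finite, since $Z\ge\varepsilon^2$ and $1/a\in L^1(J)$. Multiply the identity by $\eta^2$, integrate by parts, and use (14):
$$X\le\iint\frac{\eta\sqrt{\mathcal J}}{\sqrt Z\,L}\Big(|\eta_x|\sqrt{1+a}+|\eta_y|\sqrt{1+1/a}\Big).$$
By Cauchy–Schwarz,
$$X\le2\iint\big(\eta_x^2(1+a)+\eta_y^2(1+1/a)\big)\le C.$$

*Step 3: a good vertical line.* We have $|\partial_y\log L|\le2|F_y|/(\sqrt Z\,L)$. So
$$\int_{\omega'}\int_{-1}^1|\partial_y\log L|^2\,dy\,dx\le4(1+a_0)X\le C.$$
Hence there is $x_0\in\omega'$ with $\int_{-1}^1|\partial_y\log L(x_0,y)|\,dy\le C$.

At $(x_0,0)$ we have $W=0$ and $Z\le2\varepsilon^2\le\varepsilon$. Therefore $L(x_0,y)\ge e^{-C}\log(1/\varepsilon)$ for $-1\le y\le1$. This gives $|U(x_0,y)|,|W(x_0,y)|\le\varepsilon^c$ on $[-1,1]$, with $c>0$ independent of $u$ and $\Lambda$.

Both functions are holomorphic and bounded by $1$ in $|y|\le2R$. By the two-constants theorem they are bounded by $\varepsilon^\theta$ in $|y|\le R$. Cauchy's estimates give $d_k\le2(2k+1)!\,R^{-2k}\varepsilon^\theta$. Undoing the normalization proves the lemma. ∎

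**Lemma 13.** *Let $\Lambda\ge1$ and $N(\Lambda)>2n$. There is $u\in E_\Lambda$ with $\|u\|_2=1$ such that, for all $\beta\ge1$ and $t\ge0$,*
$$\sup_J|e^{-tP}u|\le C\Lambda\,\beta^{-2n}\exp\big(\beta^2t\Lambda+C\beta\sqrt\Lambda\big).$$

*Proof.* Fix $x_0\in J$. Choose $u$ satisfying the $2n$ linear conditions $d_0=\dots=d_{n-1}=0$. By (5), $d_k\le C\Lambda\beta^{-2n}(\beta^2\Lambda)^k$ for all $k$. By (6),
$$\sup_J|e^{-tP}u|\le C\sum_{k,l\ge0}\frac{t^l}{l!}\,\frac{C^k}{(k!)^2}\,d_{k+l}.$$
Conclude with $\sum_kz^k/(k!)^2\le e^{2\sqrt z}$. ∎

**Proof of Theorem 3.** The implication (b)⇒(a) is trivial. The implication (a)⇒(d) is the Lebeau–Robbiano method [LR] in Miller's form [Mi]: for any nonnegative self-adjoint operator, (LR) implies $K(T,\omega)\le Ce^{C/T}$.

*(c)⇒(b).* The bound on $N$ implies (F). Apply Lemma 12 with $R^2=2C_0$, where $C_0$ comes from Lemma 7. Then
$$\|u\|_1\le C_0\sum_k(2k+1)2^{-k}\mathcal M\le C\mathcal M.$$
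By Lemma 8,
$$\|u\|_2^2=\sum_{\lambda_j\le\Lambda}\langle u,\phi_j\rangle^2\le\|u\|_1^2\sum_{\lambda_j\le\Lambda}\|\phi_j\|_\infty^2\le Ce^{C\sqrt\Lambda}\|u\|_1^2.$$
Together these give $\|u\|_2^\theta\le Ce^{C\sqrt\Lambda}\|u\|_{L^1(\omega)}^\theta$, which implies (LR).

*(d)⇒(c).* The resolvent is compact by Lemma 6. Insert the function of Lemma 13 into (2), with $\beta=e$ and $T=\Lambda^{-1/2}$. This gives $e^{-\sqrt\Lambda}\le Ce^{C\sqrt\Lambda-2n}$ whenever $2n<N(\Lambda)$. Hence $N(\Lambda)=O(\sqrt\Lambda)$, and (F) holds.

By (10) and (13), $e^{-T\mu(x)}\le Ce^{C/T}\sqrt x$ for $T\le1$. For small $x$, take $T=\mu(x)^{-1/2}$. This gives $\log(1/x)\le C\sqrt{\mu(x)}$. The other endpoint is symmetric. ∎

## 7. Explicit criteria

### 7.1 Regular endpoints

Suppose the resolvent is trace class and $1/a,\rho,q$ are integrable near $\ell_0$. Then all solutions of the differential equation $Pu=\lambda_0u$ are square integrable near $\ell_0$. In the normal form this means $s\in L^2$ near $0$, so for small $x$,
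$$1/\mu(x)\le\tau(x)\le\int_0^x|s|\le C\sqrt x.$$
Thus a regular endpoint contributes $0$ to $T_*$ and satisfies the endpoint condition in (c).

If both endpoints are regular, Weyl's law $N(\Lambda)\sim\pi^{-1}\sqrt\Lambda\int_I\sqrt{\rho/a}$ holds [AM]. The integral is finite by Cauchy–Schwarz. So (c) holds, and (LR) follows.

### 7.2 Proof of Corollary 4

If $\int x/a<\infty$, then $P^{-1}=B_1^*B_1$ is trace class. Conversely, if the resolvent is compact, the Parseval computation of §2.1 gives $\sum_{j\ge0}1/\lambda_j=\int_0^1x/a$. So $\int x/a=\infty$ implies $T_{\min}=\infty$.

Assume now that $\int x/a<\infty$. Then $\phi_0$ is a multiple of $\psi(\cdot,\lambda_0)$, so $m_0(x)\sim cx$ with $c>0$. The endpoint $1$ is regular. Put
$$L_p=\limsup_{x\to0}\frac{\log^p(1/x)}{\mu_0(x)}.$$
Then $T_*=L_1/2$, and the endpoint condition in (c) reads $L_2<\infty$. We claim that
$$b_p\le L_p\le4b_p.\tag{15}$$

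Muckenhoupt's form of Hardy's inequality [Mu] states that
$$\sup_{y<x}\,y\int_y^x\frac1a\ \le\ \frac1{\mu_0(x)}\ \le\ 4\sup_{y<x}\,y\int_y^x\frac1a.$$
The upper bound gives $L_p\le4b_p$.

For the other inequality, assume $L_p<\infty$, put $g(x)=x\log^p(1/x)\int_x^11/a$, and fix $M>1$. The lower bound gives $x\int_x^{Mx}1/a\le1/\mu_0(Mx)$. Hence
$$g(x)\le L_p+o(1)+(1+o(1))\,\frac{g(Mx)}M\qquad(x\to0).$$
By iteration, $g$ is bounded near $0$. Then $b_p\le L_p+b_p/M$, and letting $M\to\infty$ proves (15). Part (i) now follows from Theorem 1.

*(ii)* For nondecreasing $a$, the condition $b_2<\infty$ is equivalent to $a\ge c(x\log x)^2$ near $0$. One direction follows from $\int_{x/2}^x1/a\ge x/(2a(x))$, and the other by integration. This lower bound also implies $\int x/a<\infty$. By Theorem 3 and (15), it remains to show, assuming this bound, that $N(\Lambda)=O(\sqrt\Lambda)$ if and only if $\int a^{-1/2}<\infty$.

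Necessity of the integral condition follows from min–max and Weyl's law on $(\varepsilon,1-\varepsilon)$.

For sufficiency, use $L_2<\infty$ to choose $n=O(\sqrt\Lambda)$ with $\mu_0(2^{-n})>\Lambda$. Imposing Dirichlet conditions at $2^{-1},\dots,2^{-n}$ lowers $N(\Lambda)$ by at most $n$. Comparison with constant coefficients on each dyadic interval gives
$$N(\Lambda)\le n+\frac{\sqrt\Lambda}\pi\sum_{k=1}^n2^{-k}a(2^{-k})^{-1/2}\le n+\frac{2\sqrt\Lambda}\pi\int_0^1a^{-1/2}.$$

*(iii)* The coefficients $x$ and $x^2$ give the values $0$ and $\infty$. For the others, let $x_n=e^{-n^2}$ for $n\ge1$. Choose $0\le g_n\in C_c^\infty(x_n,2x_n)$ with $\int g_n=1/(n^2x_n)$, and define
$$\frac1{a(x)}=\frac1x+\sum_{n\ge1}g_n(x).$$
Then $0<a\le x$ and $\int x/a\le1+\sum2/n^2<\infty$.

Evaluating at $x_n$ gives $b_1\ge1$. For $2x_{n+1}\le x\le2x_n$ we have $\int_x^11/a\le(1+o(1))/(n^2x_n)$ and $x\log(1/x)\le2n^2x_n$, so $b_1\le2$. Thus $1/2\le T_{\min}\le4$. Replacing $a$ by $ca$ divides $T_{\min}$ by $c$, so every value in $(0,\infty)$ occurs. ∎

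### 7.3 Proof of Theorem 5

We use three known facts about $P_\alpha$. The first two are [BPS, (1.3) and Proposition 2.1], which build on work of Cannarsa, Martinez and Vancostenoble. There are $\gamma\in(0,\frac12]$ and $c=c(J)>0$, independent of $\alpha$ and $j$, such that
$$\sqrt{\lambda_{j+1}}-\sqrt{\lambda_j}\ge\gamma\kappa,\qquad\int_J\phi_j^2\ge c\kappa.$$
Third, the numbers $2\sqrt{\lambda_j}/\kappa$ are the positive zeros of the Bessel function of order $|1-\alpha|/\kappa$ (see [CMV2] for the range $\alpha\ge1$ needed here). Hence $N(\Lambda)\sim2\sqrt\Lambda/(\pi\kappa)$.

*Upper bound.* Let $u=\sum_{j=0}^nc_j\phi_j\in E_\Lambda$. Then $n\le M:=\sqrt\Lambda/(\gamma\kappa)$, and $M\ge\sqrt\Lambda\ge1$. Lemma 12 with $R=1$ gives a point $x_0$ at which $d_k(u)\le(3M)^{2k}\mathcal M$ for $k\le n$. The constants are uniform in $\alpha$.

Apply $\prod_{i\le n,\,i\ne j}(P-\lambda_i)$ to $u$ and take Cauchy data at $x_0$:
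$$|c_j|\,d_0(\phi_j)\prod_{i\ne j}|\lambda_i-\lambda_j|\le(9M^2+\Lambda)^n\mathcal M\le(10M^2)^n\mathcal M.$$
Since $|\lambda_i-\lambda_j|\ge(\gamma\kappa)^2(i-j)^2$ and $j!(n-j)!\ge2^{-n}n!$, the product is at least $\big((\gamma\kappa/2)^nn!\big)^2$. Using $M^n/n!\le e^M$, we obtain
$$|c_j|\,d_0(\phi_j)\le\Big(\frac{7e}{\gamma\kappa}\Big)^{2M}\mathcal M.$$

By (6), $\sup_J|\phi_j|\le Ce^{C\sqrt\Lambda}d_0(\phi_j)$. Hence $d_0(\phi_j)\ge c\sqrt\kappa\,e^{-C\sqrt\Lambda}$. Summing over $j$ gives
$$\|u\|_2\le e^{CM\log(4/\kappa)}\|u\|_2^{1-\theta}\|u\|_{L^1(\omega)}^\theta,$$
which proves the upper bound.

*Lower bound.* Apply Lemma 13 with $t=0$, $\beta=\kappa^{-1/2}$, and the largest $n$ with $2n<N(\Lambda)$. Then
$$\log S_\alpha(\Lambda)\ge n\log(1/\kappa)-C\kappa^{-1/2}\sqrt\Lambda-\log(C\Lambda).$$
Since $n\sim\sqrt\Lambda/(\pi\kappa)$, the claim follows. ∎
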